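# Recursive Backdoors by Depth-First Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strong recursive backdoor solves a CNF formula by branching on variables and splitting the resulting formulas into components. Mählmann, Siebertz, and Vigny showed that in time $2^{2^{O(k)}}\cdot|\varphi|$ one can either find such a backdoor of depth at most $4\cdot 6^k\cdot k^2$ to the class of variable-free formulas, or rule out depth $k$.

We give a short proof of this theorem and lower the depth to $2^k-1$. The backdoor is built by a greedy rule that does not depend on $k$. Each of its branches traces a sequence of clauses, and a halving argument bounds the number of variables in that sequence.

**Keywords:** SAT, backdoors, treedepth, parameterized algorithms.

## 1 Introduction

A hard instance of the satisfiability problem (SAT) may become easy once a few of its variables are assigned. The *backdoors* of Williams, Gomes, and Selman [7] make this idea precise, and the *backdoor trees* of Samer and Szeider [6] let the choice of each variable depend on earlier values. Mählmann, Siebertz, and Vigny [4] additionally allowed the components of a formula to be handled separately. Their *strong recursive backdoors* are measured by depth, and can involve arbitrarily many variables at constant depth.

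To use such a backdoor, one has to find it. The main theorem of [4] does this for the class $\mathcal C_0$ of variable-free formulas. Given an incidence graph $G$ and an integer $k$, their algorithm runs in time $2^{2^{O(k)}}\cdot|G|$. It either returns a backdoor of depth at most $4\cdot 6^k\cdot k^2$ or concludes that none of depth at most $k$ exists [4, Theorem 5.10]. Hence SAT is fixed-parameter tractable in the optimal depth.

Their proof first bounds clause width and diameter. It then introduces obstruction-trees and their destroy neighborhoods, bounds their size, and shows how they pass between a formula and its restrictions. A double induction either finds an obstruction-tree or lowers the clause width by one, and a further induction brings the width to zero. Dreier, Ordyniak, and Szeider [3] recast this method as a game and extended it to Horn, dual Horn, and 2CNF formulas, with depth $2^{2^{O(k)}}$. They keep obstruction trees and add a second kind of obstruction. They later carried the approach over to constraint satisfaction [2].

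In this paper we prove the theorem of [4] with depth $2^k-1$ and running time $O(2^{2^k}\cdot|G|)$. We need no obstruction-trees, no bound on width or diameter, and no reduction of the width in rounds. The proof consists of two short propositions about sequences of clauses that we call *chains*, and it uses no outside results.

Several ideas come from earlier work. Our model is the classical fact that a depth-first search tree of a graph of treedepth $k$ has height at most $2^k-1$; see Nešetřil and Ossona de Mendez [5]. The halving argument behind it is applied to shortest paths in [4, Lemma 5.2]. Both [4] and [3] branch on the variables of one part of an obstruction to separate it from the parts found later. Branching clause by clause is also familiar from the canonical decision trees in proofs of the switching lemma [1]. Our contribution is the definition of chains, together with a branching rule that produces them.

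Sections 2 and 3 fix the notation. Section 4 explains the idea, and Section 5 contains the complete proof.

## 2 Preliminaries

**Propositional Logic.** We follow the notation of [4]. All formulas are in conjunctive normal form. The literals of a variable $x$ are $x_+$ and $x_-$, and no clause has both. A clause *contains* $x$ if it has one of them. A variable is *pure* in a collection of clauses if at least one of its two literals appears in none of these clauses. In particular, this holds if at most one of the clauses contains the variable. The length $|\varphi|$ of a formula is its number of literal occurrences.

**Graphs.** We identify a formula with its *incidence graph* $G$. The vertices are the clauses and the variables that occur in them. Each clause is joined to its variables by edges that record the polarity. We write $|G|$ for the number of vertices plus the number of edges.

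For $\star\in\{+,-\}$, assigning $x_\star$ yields the graph $G[x_\star]$. It is obtained by deleting $x$, all clauses with the literal $x_\star$, and all variables left without a neighbor. As in [4], we regard $G[x_\star]$ as an induced subgraph of $G$, so clauses keep their identity. Note that every clause not containing $x$ survives, and that a surviving clause loses no variable other than $x$.

## 3 Recursive Backdoors

The class $\mathcal C_0$ consists of the edgeless incidence graphs. We call a graph *active* if it is connected and has an edge. A *strong recursive backdoor* of $G$ to $\mathcal C_0$, or *backdoor* for short, is a labeled tree whose root is labeled $G$. A node labeled with a graph $H$ continues in one of three ways.

- If $H$ is edgeless, the node is a leaf.
- If $H$ is active, the node has one child, a *variable node* labeled with a variable $x$ of $H$. The two children of the variable node are labeled $H[x_+]$ and $H[x_-]$. We say that $H$ *branches on* $x$.
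- Otherwise, the children of the node are labeled with the components of $H$.

The *depth* of a backdoor is the largest number of variable nodes on a root-to-leaf path. The smallest possible depth is given by the following recursion.

**Definition 3.1 (Strong Recursive Backdoor Depth [4]).**

$$
\operatorname{srbd}(G)=
\begin{cases}
0 & \text{if } G \text{ is edgeless},\\
1+\min_{x}\max_{\star}\ \operatorname{srbd}(G[x_\star]) & \text{if } G \text{ is active},\\
\max\{\operatorname{srbd}(H) : H \text{ is a component of } G\} & \text{otherwise},
\end{cases}
$$

where $x$ ranges over the variables of $G$ and $\star$ over $\{+,-\}$.

## 4 Proof Sketch

Depth-first search approximates treedepth because a deep branch of the search is a long path, and deleting a vertex cuts a path into at most two pieces. For formulas the second statement fails. Take the clauses $x_i\lor x_{i+1}\lor y$ for even $i$ and $x_i\lor x_{i+1}\lor\neg y$ for odd $i$. They lie on an arbitrarily long path, but either value of $y$ deletes every other clause, so the depth is at most $3$.

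We therefore need a path on which polarities cannot alternate. In a chain, each variable has a fixed polarity after its first occurrence. If we cut the chain just after the first clause containing $y$, then $y$ is pure in both pieces, and each piece survives one of the two values of $y$. A strong backdoor has to handle both values, so the halving argument works again.

To make a search produce chains, we let it follow a clause, its *guide*. It branches on variables of the guide until none is left in the current component, *even if the guide is already satisfied*. Only then does it move to a neighboring clause. If a variable of an old guide occurs in a clause that is still present, then this variable has been assigned and the occurrence is false. All such occurrences therefore have the same polarity.

## 5 Depth-First Search Finds Shallow Backdoors

### 5.1 Chains

**Definition 5.1 (Chains).** A *chain* in $G$ is a possibly empty sequence $c_1,\dots,c_m$ of clauses of $G$ such that for all $1\le i<m$:

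- **(C1)** some variable $z_i$, called a *link*, is contained in $c_i$ and $c_{i+1}$ but in none of $c_1,\dots,c_{i-1}$;
- **(C2)** every variable of $c_i$ is pure in $c_{i+1},\dots,c_m$.

The *weight* of a chain is the number of distinct variables in its clauses.

Every contiguous part of a chain is again a chain, with the same links between its clauses.

**Proposition 5.2 (Chains Are Light).** *If $\operatorname{srbd}(G)\le k$, then every chain in $G$ has weight at most $2^k-1$.*

*Proof.* We use induction on $k$.

*Base Case:* If $k=0$, then $G$ is edgeless and every chain has weight $0$.

*Induction Step:* Let $k\ge1$ and let $c_1,\dots,c_m$ be a chain of positive weight. By (C1) it lies in one component, so we may assume that $G$ is active. Then there is a variable $y$ with $\operatorname{srbd}(G[y_\star])\le k-1$ for both polarities $\star$.

Let $c_i$ be the first clause of the chain that contains $y$, and put $i=m$ if there is none. Cut the chain into the parts $c_1,\dots,c_i$ and $c_{i+1},\dots,c_m$. The variable $y$ is pure in the first part by the choice of $i$, and in the second part by (C2). It is not a link inside either part, because $z_j$ first occurs in $c_j$, so $z_j=y$ forces $j=i$.

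For each part, choose a literal $y_\star$ that does not appear in it. All clauses of that part survive in $G[y_\star]$ and lose no variable other than $y$. Hence they form a chain in $G[y_\star]$. By induction, each part contains at most $2^{k-1}-1$ variables other than $y$. The total weight is at most $2(2^{k-1}-1)+1=2^k-1$. ∎

### 5.2 The Algorithm

Fix the input graph $G$. From now on, "a clause *contains* a variable" always refers to $G$, whereas a clause or variable *of $H$* is a vertex of the subgraph $H$. Thus a clause of $H$ may contain a variable that has already been assigned. All graph labels of a backdoor are induced subgraphs of $G$. So a clause of $H$ is adjacent in $H$ to exactly those variables of $H$ that it contains.

**Definition 5.3 (Guided Backdoors).** A *guided backdoor* of $G$ is built from the root downwards. Every active label $H$ receives a *guide*, which is a clause of $G$ that contains a variable of $H$. The guide need not be a clause of $H$.

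Each active component of $G$ takes any of its clauses as its guide. An active label $H$ with guide $c$ branches on any variable $x$ of $H$ contained in $c$. Each active component $H'$ of $H[x_+]$ or $H[x_-]$ then receives its guide by the first rule that applies:

- **(R1)** If $c$ contains a variable of $H'$, keep $c$.
- **(R2)** If some clause of $H'$ contains $x$, take such a clause.
- **(R3)** Take a clause of $H$ that contains both $x$ and a variable of $H'$.

These rules always supply a guide. The clause in (R2) contains a variable of $H'$ because $H'$ is active. For (R3), the connected graph $H$ has an edge with exactly one end in $H'$. The assignment of $x$ removed this edge, so its clause contains $x$. Since (R2) does not apply, the end in $H'$ is the variable, and the clause is as required.

**Proposition 5.4 (Guides Form Chains).** *If a path from the root of a guided backdoor of $G$ has $n\ge1$ variable nodes, then $G$ has a chain of weight at least $n$.*

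*Proof.* Let $H_1\supseteq\dots\supseteq H_m$ be the active labels on the path whose guides were not obtained by (R1), and let $c_1,\dots,c_m$ be their guides. The $n$ branching variables are distinct, and each is contained in some $c_i$. It remains to show that $c_1,\dots,c_m$ is a chain.

The guide changes only when (R1) fails, and the new guide is then a clause of the preceding active label. Therefore, for all $j<m$,

$$
c_j \text{ contains no variable of } H_{j+1},\qquad\text{and}\qquad c_{j+1}\text{ is a clause of } H_j. \tag{1}
$$

Fix $i<m$. Let $H\subseteq H_i$ be the last active label before $H_{i+1}$, and let $x$ be the variable on which it branches. The guide of $H$ is $c_i$, so $c_i$ contains $x$. By (R2) or (R3), $c_{i+1}$ is a clause of $H$ that also contains $x$. For $j<i$, we have $H\subseteq H_{j+1}$, so $c_j$ does not contain $x$ by (1). This proves (C1) with $z_i=x$.

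For (C2), let $y$ be a variable contained in $c_i$. By (1), all of $c_{i+2},\dots,c_m$ are clauses of $H_{i+1}$.

*Case 1: No clause of $H_{i+1}$ contains $y$.* Among $c_{i+1},\dots,c_m$, only $c_{i+1}$ can contain $y$. So $y$ is pure in these clauses.

*Case 2: Some clause of $H_{i+1}$ contains $y$.* By (1), $y$ is not a variable of $H_{i+1}$. A surviving clause loses only assigned variables, so the path assigns some literal $y_\star$ before it reaches $H_{i+1}$. If $y\ne x$, this happens above $H$, and all of $c_{i+1},\dots,c_m$ are clauses of $H$. If $y=x$, then $c_{i+1}$ was chosen by (R2), so all of them are clauses of $H_{i+1}$. Either way they survive the assignment, and hence none of them has the literal $y_\star$. ∎

The two propositions together give the theorem.

**Theorem 5.5.** *Given an incidence graph $G$ and an integer $k\ge0$, one can in time $O(2^{2^k}\cdot|G|)$ either*

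1. *compute a strong recursive backdoor of $G$ to $\mathcal C_0$ of depth at most $2^k-1$, or*
2. *correctly conclude that $\operatorname{srbd}(G)>k$.*

*Proof.* Build a guided backdoor, and stop as soon as some path from the root has $2^k$ variable nodes. If this happens, then $G$ has a chain of weight at least $2^k$ by Proposition 5.4, and $\operatorname{srbd}(G)>k$ by Proposition 5.2. Otherwise the construction ends with a backdoor of depth at most $2^k-1$.

*Time Complexity:* The components of $G$ and their guides are found in time $O(|G|)$. We represent the guide of an active label $H$ by marking the variables of $H$ that it contains. To expand $H$, we pick a marked variable $x$, flag the clauses adjacent to it, and compute $H[x_+]$, $H[x_-]$, and their components. For an active component $H'$, we apply the rules and set the new marks by scanning the vertices of $H'$ and their edges in $H$. The components for each polarity are disjoint, so the whole expansion takes time $O(|H|)$.

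The active labels created by this expansion have total size at most $2|H|$. Hence the active labels with exactly $j$ variable nodes above them have total size at most $2^j|G|$. Summing over $j<2^k$ gives $O(2^{2^k}\cdot|G|)$. ∎

Since $2^k-1\le4\cdot6^k\cdot k^2$ for all $k\ge0$, this implies [4, Theorem 5.10]. The consequence for SAT follows by the same evaluation as in [4].

**Corollary 5.6.** *Given a formula $\varphi$ and an integer $k\ge 0$, one can in time $O(2^{2^k}\cdot|\varphi|)$ either decide whether $\varphi$ is satisfiable or correctly conclude that $\operatorname{srbd}(\varphi)>k$.*

*Proof.* Apply Theorem 5.5 to the incidence graph of $\varphi$, whose size is linear in $|\varphi|$. If a backdoor is returned, evaluate it from the leaves upwards. An edgeless graph is satisfiable exactly if it has no clause. A graph $H$ that branches on $x$ is satisfiable exactly if $H[x_+]$ or $H[x_-]$ is. A disconnected graph is satisfiable exactly if all its components are. The evaluation takes time linear in the size of the backdoor. ∎

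## 6 Conclusion

We have shown that every guided backdoor of $G$ has depth at most $2^{\operatorname{srbd}(G)}-1$, which matches the guarantee of depth-first search for treedepth. This analysis of the rule is tight. For $k\ge2$ and $n=2^k-1$, the formula $\bigwedge_{i<n}(x_i\lor x_{i+1})$ has depth at most $k$, as one can always branch on a middle variable. A guided backdoor may instead start at $x_1$, and its all-false path then branches on $x_1,\dots,x_n$ in turn.

The same formula is in 2CNF and is itself a chain of weight $n$. Chains alone therefore give no lower bound on the depth to 2CNF, and our proof does not replace that of [3] for larger base classes. It would be interesting to know whether a similarly simple rule works there, and whether a fixed-parameter algorithm can achieve depth polynomial in $k$ for $\mathcal C_0$.

## References

[1] P. Beame. *A switching lemma primer.* Technical report, University of Washington, 1994.

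[2] J. Dreier, S. Ordyniak, and S. Szeider. CSP beyond tractable constraint languages. *Constraints* 28(3):450–471, 2023.

[3] J. Dreier, S. Ordyniak, and S. Szeider. SAT backdoors: Depth beats size. *Journal of Computer and System Sciences* 142:103520, 2024. arXiv:2202.08326.

[4] N. Mählmann, S. Siebertz, and A. Vigny. Recursive backdoors for SAT. In *MFCS 2021*, LIPIcs 202, 73:1–73:18, 2021. Statement numbers refer to arXiv:2102.04707.

[5] J. Nešetřil and P. Ossona de Mendez. *Sparsity: Graphs, Structures, and Algorithms.* Springer, 2012.

[6] M. Samer and S. Szeider. Backdoor trees. In *AAAI 2008*, 363–368, 2008.

[7] R. Williams, C. P. Gomes, and B. Selman. Backdoors to typical case complexity. In *IJCAI 2003*, 1173–1178, 2003.
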